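# The Sandglass Conjecture for Chains of Odd Size and a Brunn–Minkowski-Type Inequality for Recovering Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two codes $\mathcal A,\mathcal B$ in a product of $n$ finite chains form a recovering pair if the coordinatewise maximum of two codewords identifies the first and the coordinatewise minimum identifies the second. Ahlswede and Simonyi conjectured in 1994 that $|\mathcal A||\mathcal B|$ is largest for a sandglass, which consists of all points above and all points below a fixed center. This paper proves the conjecture in every dimension when each chain has an odd number of elements, and shows that the optimal pair is unique.

The proof applies the conditional entropy bound for the Z channel to two extremal couplings of the codewords. For chains of arbitrary sizes $k_1,\dots,k_n$, it gives $|\mathcal A|^{1/n}+|\mathcal B|^{1/n}\le\prod_i(k_i+1)^{1/n}$. It also shows that a sandglass maximizes $|\mathcal A|^\mu|\mathcal B|$ in every product of chains when $\mu\ge4$. The original conjecture remains open in general when chains of even size are present.

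**Index Terms.** Sandglass conjecture, recovering pair, cancellative pair, zero-error capacity, Z channel, conditional entropy bound.

## I. Introduction

### A. Background

Let $L=[k_1]\times\cdots\times[k_n]$, where $[k]=\{1,\dots,k\}$ and each $k_i\ge2$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Nonempty sets $\mathcal A,\mathcal B\subseteq L$ form a *recovering pair* if, for all $\boldsymbol a,\boldsymbol a'\in\mathcal A$ and $\boldsymbol b,\boldsymbol b'\in\mathcal B$,

$$\boldsymbol a\vee\boldsymbol b=\boldsymbol a'\vee\boldsymbol b'\Rightarrow\boldsymbol a=\boldsymbol a',\qquad \boldsymbol a\wedge\boldsymbol b=\boldsymbol a'\wedge\boldsymbol b'\Rightarrow\boldsymbol b=\boldsymbol b'.\tag{1}$$

Such a pair is a zero-error code for the interference channel in which one receiver sees the maximum of the inputs and the other sees the minimum.

The *sandglass* with center $\boldsymbol c$ is the recovering pair $\mathcal A=\{\boldsymbol a\ge\boldsymbol c\}$, $\mathcal B=\{\boldsymbol b\le\boldsymbol c\}$. Ahlswede and Simonyi [1] conjectured that a sandglass is always optimal, that is,

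$$|\mathcal A||\mathcal B|\le\prod_{i=1}^n\left\lfloor\frac{(k_i+1)^2}{4}\right\rfloor.\tag{2}$$

They proved this for two chains, and Csákány [2] obtained further special cases. To our knowledge, no $k\ge2$ was known for which (2) holds in $[k]^n$ for every $n$.

Later work concentrated on the Boolean case $k_i=2$, where the conjectured bound is $2^n$. Holzman and Körner [3] proved the bound $2.3264^n$. The base was lowered to $2.284$ by Soltész [4], to $2.2682$ by Janzer [5], to $2.2663$ by Nair and Yazdanpanah [6], and to $2.2543$ by Mond, Souza and Versteegen [7].

The bounds in [3] and [5] hold for the larger class of *cancellative pairs*, defined by

$$\boldsymbol a\vee\boldsymbol b=\boldsymbol a'\vee\boldsymbol b\Rightarrow\boldsymbol a=\boldsymbol a',\qquad \boldsymbol a\wedge\boldsymbol b=\boldsymbol a\wedge\boldsymbol b'\Rightarrow\boldsymbol b=\boldsymbol b'.\tag{3}$$

Recently Fang and Huang [8] proved the bound $(9/4)^n$ for Boolean cancellative pairs, matching a construction of Tolhuizen [9]. Chang [10] gave a second proof. For Boolean recovering pairs, [7] and [8] together give a base below $9/4$, and Costa [11] obtained a further improvement.

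Our main tool comes from broadcast channels. Witsenhausen and Wyner [12] bounded one conditional entropy in terms of another by means of a convex envelope. Xie, Courtade and Wesel [13] extended that bound and evaluated it for Z channels. This paper uses it on an artificial Z channel whose input records where one codeword exceeds the other.

Two other ideas are borrowed. Restricting the codes one coordinate at a time goes back to [3]. Making two codewords conditionally independent given a common observation is central to [8], and a related resampling step appears in Tao's entropy proof of the sunflower lemma [14].

### B. Contributions

This paper proves four results. All of its upper bounds hold for cancellative pairs, and therefore for recovering pairs.

1. In every product of chains,
$$|\mathcal A|^{1/n}+|\mathcal B|^{1/n}\le\prod_{i=1}^n(k_i+1)^{1/n}.\tag{4}$$
The case $k_i=2$ implies the theorem of Fang and Huang.
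2. The sandglass conjecture (2) holds when all $k_i$ are odd, and the central sandglass is the only optimal pair.
3. In every product of chains, a sandglass maximizes $|\mathcal A|^\mu|\mathcal B|$ for each $\mu\ge4$.
4. For every $k$, the optimal sum rate of cancellative pairs in $[k]^n$ is $2\log_2\frac{k+1}{2}$.

The paper does not settle (2) for chains of even size, and it does not improve the Boolean product bound. The fourth result shows that any proof for even sizes must use more than (3).

### C. Organization

Section II gives the conditional entropy bound in the form needed here. Section III applies it to weighted pairs and reduces the problem to a single chain, and Section IV solves the single-chain problem. Section V proves the first three results, Section VI proves the fourth, and Section VII concludes. The appendices verify two elementary estimates.

### D. Notation

Entropies and $\log$ are in base 2, and $h$ is the binary entropy function. For a nonnegative vector $\boldsymbol r$, the sum of its entries is $|\boldsymbol r|$. The restriction of $\boldsymbol Y$ to an index set $J$ is $\boldsymbol Y_J$. Throughout,

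$$\mu\ge1,\qquad \nu=1/\mu,\qquad \alpha=2^{-\nu},\qquad \beta=2^{-\mu}.$$

In particular, $\alpha^\mu=1/2$.

## II. The Conditional Entropy Bound for the Z Channel

A Z channel with parameter $\xi$ maps a bit $Y$ to $Z=YN$, where $N$ is an independent Bernoulli$(\xi)$ variable. As in [13], the tradeoff between the conditional entropies of $Y$ and $Z$ is governed by the lines lying below

$$\phi_\xi(p,\rho)=h(\xi p)-\rho h(p).$$

We parametrize these lines as follows.

**Definition 1** *(Feasible pair).* Let $\rho>0$. A pair $(\gamma_0,\gamma_1)$ with $0<\gamma_0<1$ and $\gamma_1>0$ is $\rho$*-feasible* with parameter $\xi\in(0,1]$ if

$$\phi_\xi(p,\rho)\ge\xi p\log\tau-\log\frac{\gamma_0}{\gamma_1}\quad\text{for all }p\in[0,1],\qquad\text{where }\tau=\frac{\gamma_0}{2(1-\gamma_0)}.\tag{5}$$

Setting $p=0$ shows that $\gamma_0\ge\gamma_1$.

**Proposition 1.** Let $W$ be a finite random variable. For $i$ in a finite ordered set, let $Y_i\le V_i$ be random bits, where $V_i$ is a function of $W$. Let $(\gamma_{i,0},\gamma_{i,1})$ be $\rho$-feasible with parameter $\xi_i$. Let $Z_i=Y_iN_i$, where the $N_i$ are Bernoulli$(\xi_i)$, independent of each other and of $(W,\boldsymbol Y)$. Then

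$$I(W;\boldsymbol Z)+\rho H(\boldsymbol Y|W)\le\sum_i\mathbb E\big[Z_i-\log\gamma_{i,V_i}\big].\tag{6}$$

*Proof.* Put $p_i=\Pr(Y_i=1\mid W,\boldsymbol Y_{<i})$. Then

$$H(\boldsymbol Z|W)-\rho H(\boldsymbol Y|W)\ge\sum_i\big[H(Z_i|W,\boldsymbol Y_{<i})-\rho H(Y_i|W,\boldsymbol Y_{<i})\big]\tag{7}$$

$$=\sum_i\mathbb E\,\phi_{\xi_i}(p_i,\rho)\ \ge\ \sum_i\mathbb E\Big[Z_i\log\tau_i-V_i\log\frac{\gamma_{i,0}}{\gamma_{i,1}}\Big].\tag{8}$$

The inequalities hold for the following reasons.

- (7) uses the chain rule and the independence of $Z_i$ and $\boldsymbol Z_{<i}$ given $(W,\boldsymbol Y_{<i})$.
- (8) uses (5) when $V_i=1$, the fact that $p_i=0$ when $V_i=0$, and $\mathbb E[\xi_ip_i]=\mathbb EZ_i$.

Bounding $H(Z_i)$ by its cross-entropy with the distribution $(\gamma_{i,0},1-\gamma_{i,0})$ gives

$$H(\boldsymbol Z)\le\sum_i\mathbb E\big[Z_i(1+\log\tau_i)-\log\gamma_{i,0}\big].$$

Subtracting (7)–(8) proves (6). ∎

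**Proposition 2.** i) For each $x\in(0,1]$, the following pair is $\mu$-feasible:

$$\gamma_0=\frac1{1+\alpha x^{\mu-1}},\qquad\gamma_1=\gamma_0\Big(\frac{x}{x+\alpha}\Big)^{\mu-1}.\tag{9}$$

ii) The following pair is $\nu$-feasible:

$$\gamma_0=\frac{4-2\nu}{4-\nu},\qquad\gamma_1=\frac{4\alpha}{4-\nu}.\tag{10}$$

*Proof.* For i), take $\xi=1$. Since $\alpha^\mu=1/2$, we have $\tau=(\alpha/x)^{\mu-1}$. Condition (5) is then $\mu-1$ times the standard inequality $h(p)+p\log(\alpha/x)\le\log(1+\alpha/x)$.

For ii), take $\xi=\nu$. Here $\tau=(2-\nu)/\nu$. The function $\phi_\nu(\cdot,\nu)$ is convex, because

$$\phi_\nu''(p,\nu)\ln2=\frac{\nu}{p(1-p)}-\frac{\nu}{p(1-\nu p)}\ge0.$$

Its tangent at $p=1/2$ has slope $\nu\log\tau$ and intercept $-\nu-\log(1-\nu/2)=-\log(\gamma_0/\gamma_1)$. This proves (5). ∎

## III. Weighted Cancellative Pairs

### A. Elementary weightings

A *weighting* of $[k]$ is a pair $w=(f,g)$ of nonnegative functions on $[k]$. For $1\le c<k$, the *cut weighting* at $c$ with values $(f_0,f_1;g_0,g_1)$ is

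$$f(a)=\begin{cases}f_0,&a\le c\\ f_1,&a=c+1\\0,&a>c+1,\end{cases}\qquad g(b)=\begin{cases}g_0,&b\ge c+1\\ g_1,&b=c\\0,&b<c.\end{cases}$$

**Definition 2** *(Elementary weighting).* A weighting is *elementary* if it is of one of four kinds.

- *Point* at $(a,b)$: $f$ and $g$ are the indicators of $\{a\}$ and $\{b\}$.
- *Separating* at $c\in[k]$: $f$ and $g$ are the indicators of $\{a\le c\}$ and $\{b\ge c\}$.
- *Type I*: a cut weighting with $(f_0,f_1)=(1,\alpha)$ and $(g_0,g_1)$ given by (9) for some $x$.
- *Type II*: a cut weighting with $(g_0,g_1)=(1,\beta)$ and $(f_0,f_1)$ given by (10).

Fix a cancellative pair. For weightings $w_i=(f^{(i)},g^{(i)})$ of the first $j$ chains, define

$$\Phi(w_1,\dots,w_j)=\Big(\sum_{\boldsymbol a\in\mathcal A}\prod_{i\le j}f^{(i)}(a_i)\Big)^{\mu}\Big(\sum_{\boldsymbol b\in\mathcal B}\prod_{i\le j}g^{(i)}(b_i)\Big).\tag{11}$$

For $j=0$ this is $|\mathcal A|^\mu|\mathcal B|$.

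### B. The bound for fully weighted pairs

**Theorem 1.** If $w_1,\dots,w_n$ are elementary, then $\Phi(w_1,\dots,w_n)\le1$.

We may assume that both sums in (11) are positive. Let $\boldsymbol A$ and $\boldsymbol B$ be random codewords whose probabilities are proportional to the terms of these sums. Then

$$\log\Phi=\mu H(\boldsymbol A)+H(\boldsymbol B)+\sum_i\mathbb E\big[\mu\log f^{(i)}(A_i)+\log g^{(i)}(B_i)\big].\tag{12}$$

Let $J$ and $J'$ be the sets of coordinates of Type I and Type II. The other coordinates contribute zero to the sum in (12). For $i\in J\cup J'$, with cut at $c_i$, put

$$U_i=\mathbf 1\{A_i=c_i+1\},\qquad V_i=\mathbf 1\{B_i=c_i\},\qquad Y_i=U_iV_i.$$

In such a coordinate, $A_i\vee B_i=B_i+Y_i$ and $A_i\wedge B_i=A_i-Y_i$. In a separating coordinate the maximum is $B_i$ and the minimum is $A_i$. In a point coordinate both are constant. Hence, by (3), under every coupling of the two codewords,

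$$(\boldsymbol A,\boldsymbol Y)\text{ determines }\boldsymbol B,\qquad(\boldsymbol B,\boldsymbol Y)\text{ determines }\boldsymbol A.\tag{13}$$

Define

$$\Gamma=\max H(\boldsymbol Y_J|\boldsymbol B),\qquad\Gamma'=\max H(\boldsymbol Y_{J'}|\boldsymbol A).$$

Each maximum is taken separately over all couplings with the given marginals, and exists by compactness. Neither needs to be evaluated, because both cancel when the inequalities of the next lemma are combined.

**Lemma 1.**

$$H(\boldsymbol B)+\mu\Gamma\le\Gamma'+\sum_{i\in J}\mathbb E\big[U_i-\log g^{(i)}(B_i)\big],\tag{14}$$

$$H(\boldsymbol A)+\nu\Gamma'\le\Gamma+\sum_{i\in J'}\mathbb E\big[V_i-\log f^{(i)}(A_i)\big].\tag{15}$$

*Proof.* Take a coupling that attains $\Gamma$. Send $\boldsymbol Y_J$ through independent Z channels with the parameters from Proposition 2, and call the output $\boldsymbol Z$. Proposition 1 with $W=\boldsymbol B$ gives

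$$I(\boldsymbol B;\boldsymbol Z)+\mu\Gamma\le\sum_{i\in J}\mathbb E\big[Z_i-\log g^{(i)}(B_i)\big].\tag{16}$$

Draw $\tilde{\boldsymbol B}$ from the conditional law of $\boldsymbol B$ given $\boldsymbol Z$, independently of $\boldsymbol A$ given $\boldsymbol Z$. Then $(\boldsymbol A,\tilde{\boldsymbol B})$ is another coupling with the same marginals. Define $\tilde V_i$ and $\tilde Y_i=U_i\tilde V_i$ from it. We have

$$H(\boldsymbol B|\boldsymbol Z)=H(\tilde{\boldsymbol B}|\boldsymbol Z,\boldsymbol A)=H(\tilde{\boldsymbol Y}|\boldsymbol Z,\boldsymbol A)\tag{17}$$

$$\le H(\tilde{\boldsymbol Y}_{J'}|\boldsymbol A)+\sum_{i\in J}H(\tilde Y_i|Z_i,U_i)\tag{18}$$

$$\le\Gamma'+\sum_{i\in J}\mathbb E[U_i-Z_i].\tag{19}$$

The steps hold for the following reasons.

- (17) uses the construction of $\tilde{\boldsymbol B}$ and then (13).
- (18) uses subadditivity and drops conditioning.
- (19) uses the definition of $\Gamma'$ for the first term. For the others, $U_i=0$ forces $\tilde Y_i=0$. Also $Z_i=1$ forces $U_i=\tilde V_i=1$, because $(\tilde{\boldsymbol B},\boldsymbol Z)$ has the law of $(\boldsymbol B,\boldsymbol Z)$. The remaining event has probability $\mathbb E[U_i-Z_i]$, and on it the entropy is at most one bit.

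Adding (16) and (19) gives (14).

This argument uses only (13), the relation $Y_i=U_iV_i$, and feasibility. Exchanging $(\boldsymbol B,V,g,J,\mu,\Gamma)$ with $(\boldsymbol A,U,f,J',\nu,\Gamma')$ therefore gives (15). ∎

*Proof of Theorem 1.* The expectations in (14) and (15) depend only on the marginal laws. Add (14) to $\mu$ times (15), so that $\Gamma$ and $\Gamma'$ cancel. On $J$ we have $U_i=-\mu\log f^{(i)}(A_i)$, and on $J'$ we have $\mu V_i=-\log g^{(i)}(B_i)$. The resulting inequality says that (12) is at most zero. ∎

### C. Reduction to one chain

For nonnegative vectors $\boldsymbol r,\boldsymbol s$ indexed by $[k]$, write

$$w(\boldsymbol r,\boldsymbol s)=\Big(\sum_af(a)r_a\Big)^\mu\Big(\sum_bg(b)s_b\Big).$$

**Definition 3** *(Admissible vectors).* Vectors $\boldsymbol r,\boldsymbol s\in[0,1]^k$ are *admissible* if $w(\boldsymbol r,\boldsymbol s)\le1$ for every elementary $w$. Let $K_\mu(k)$ be the supremum of $|\boldsymbol r|^\mu|\boldsymbol s|$ over admissible vectors. It is positive and finite.

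**Theorem 2.** For $0\le j\le n$ and elementary $w_1,\dots,w_j$,

$$\Phi(w_1,\dots,w_j)\le\prod_{i>j}K_\mu(k_i).\tag{20}$$

In particular, $|\mathcal A|^\mu|\mathcal B|\le\prod_iK_\mu(k_i)$.

*Proof.* We use downward induction on $j$. Theorem 1 is the case $j=n$. Assume (20) for some $j\ge1$, call its right side $\Theta$, and fix $w_1,\dots,w_{j-1}$. Put

$$R_a=\sum_{\boldsymbol a\in\mathcal A:\,a_j=a}\ \prod_{i<j}f^{(i)}(a_i),\qquad S_b=\sum_{\boldsymbol b\in\mathcal B:\,b_j=b}\ \prod_{i<j}g^{(i)}(b_i).$$

We may assume that $\sigma=\max_bS_b$ is positive, and we let $b^*$ attain it. Set $\boldsymbol s=\boldsymbol S/\sigma$ and $\boldsymbol r=(\sigma/\Theta)^\nu\boldsymbol R$. For every elementary $w$,

$$w(\boldsymbol r,\boldsymbol s)=\Phi(w_1,\dots,w_{j-1},w)/\Theta\le1.\tag{21}$$

Since $s_{b^*}=1$, the point weighting at $(a,b^*)$ gives $r_a\le1$. Thus $\boldsymbol r,\boldsymbol s$ are admissible, and

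$$\Phi(w_1,\dots,w_{j-1})=\Theta\,|\boldsymbol r|^\mu|\boldsymbol s|\le\Theta K_\mu(k_j).\qquad∎$$

## IV. Evaluation on a Single Chain

Let

$$\ell(x)=\frac{(4-2\nu)x+4\alpha}{4-\nu}.$$

Call a point $(x,y)\in(0,1]\times[0,1]$ *covered* if it satisfies at least one of

$$(1+x)^\mu y\ge1,\tag{22}$$

$$(x+\alpha)^\mu y\ge1-x^\mu,\tag{23}$$

$$\ell(x)^\mu(y+\beta)\ge1.\tag{24}$$

**Lemma 2.** Let $\boldsymbol r,\boldsymbol s$ be admissible, with $|\boldsymbol r|=k-c+x$ for an integer $1\le c<k$ and $x\in(0,1]$. If $(x,y)$ is covered, then $|\boldsymbol s|\le c+y$.

*Proof.* Suppose that $|\boldsymbol s|>c+y$. Since all entries are at most 1,

$$\sum_{a\le c}r_a\ge x,\qquad\sum_{a\le c+1}r_a\ge1+x,\qquad\sum_{b\ge c+1}s_b>y,\qquad\sum_{b\ge c}s_b>1+y.$$

Hence a cut weighting at $c$ with $f_0\ge f_1$, $g_0\ge g_1$ and $f_0,g_0>0$ satisfies

$$w(\boldsymbol r,\boldsymbol s)>(f_0x+f_1)^\mu(g_0y+g_1).\tag{25}$$

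We apply this to three elementary weightings.

- The separating weighting at $c+1$ is the cut weighting $(1,1;1,0)$. For it, the right side of (25) is the left side of (22).
- For the Type I weighting with parameter $x$, the right side of (25) is
$$\frac{(x+\alpha)^\mu y+x^\mu+\alpha x^{\mu-1}}{1+\alpha x^{\mu-1}},$$
which is at least 1 under (23).
- For the Type II weighting, the right side of (25) is the left side of (24).

Since $(x,y)$ is covered, one of these has $w(\boldsymbol r,\boldsymbol s)>1$, contradicting admissibility. ∎

**Lemma 3.** Let $0<x\le1$.

i) The point $(x,1-x)$ is covered for every $\mu\ge1$.

ii) The point $\big(x,\frac{1-x}{1+x}\big)$ is covered for every $\mu\ge4$.

The proofs are in Appendices A and B. The sandglass conjecture for odd sizes needs only i) with $\mu=1$, which is immediate. Condition (23) then holds for $x\ge1/2$. The left side of (24) equals $1+x(1-2x)/3$, so (24) holds for $x\le1/2$.

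**Proposition 3.** Admissible vectors satisfy $|\boldsymbol r|+|\boldsymbol s|\le k+1$.

*Proof.* This is clear if $|\boldsymbol r|\le1$. Otherwise $|\boldsymbol r|$ has the form required in Lemma 2, and Lemma 3 i) gives $|\boldsymbol s|\le c+1-x$. ∎

## V. Optimality of Sandglasses

### A. The Brunn–Minkowski-type inequality

**Theorem 3.** Let $c_i=(k_i+1)/(\mu+1)$, which need not be an integer. Every cancellative pair satisfies

$$|\mathcal A|^\mu|\mathcal B|\le\prod_{i=1}^n(k_i+1-c_i)^\mu c_i.\tag{26}$$

Consequently, (4) holds.

*Proof.* For nonnegative $u,v$ with $u+v\le k_i+1$, the product $u^\mu v$ is maximized only at $(u,v)=(k_i+1-c_i,c_i)$. Proposition 3 and Theorem 2 therefore give (26).

For (4), let $u=|\mathcal A|^{1/n}$, $v=|\mathcal B|^{1/n}$ and $\kappa=\prod_i(k_i+1)^{1/n}$. Reversing all chains and exchanging the codes preserves (3), so we may assume $u\ge v$. With $\mu=u/v$, the $n$th root of (26) reads

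$$u^\mu v\le\Big(\frac{\kappa}{u+v}\Big)^{\mu+1}u^\mu v.$$

Hence $u+v\le\kappa$. ∎

In $[k]^n$, inequality (4) is an equality for every sandglass with center $(c,\dots,c)$. Thus, for any $k$ and $c\in[k]$, the condition $|\mathcal A|\ge(k+1-c)^n$ forces $|\mathcal B|\le c^n$.

### B. Uniqueness and chains of odd size

**Theorem 4.** Suppose that all $c_i=(k_i+1)/(\mu+1)$ are integers. Then the sandglass with center $\boldsymbol c$ is the only cancellative pair that attains equality in (26).

*Proof.* The sandglass attains equality. Conversely, assume equality. Then $K_\mu(k_i)=(k_i+1-c_i)^\mu c_i$ for every $i$. Note that $1\le c_i<k_i$.

Call a sequence of elementary weightings *tight* if it attains equality in (20). The empty sequence is tight. Let $(w_1,\dots,w_{j-1})$ be tight, and form $\boldsymbol r,\boldsymbol s,b^*$ as in the proof of Theorem 2. Then $|\boldsymbol r|^\mu|\boldsymbol s|=K_\mu(k_j)$, so Proposition 3 forces $|\boldsymbol r|=k_j+1-c_j$ and $|\boldsymbol s|=c_j$. It follows that

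$$\sum_{a\le c_j}r_a\ge1,\qquad\sum_{b\ge c_j}s_b\ge1.$$

The separating weighting at $c_j$ shows that both sums equal 1. Hence $r_a=1$ for $a>c_j$, and $s_b=1$ for $b<c_j$. By (21), the sequence stays tight when extended by any of the following:

- the separating weighting at $c_j$;
- the point weighting at $(a,b^*)$, for any $a>c_j$;
- the point weighting at $(k_j,b)$, for any $b<c_j$.

Given $\boldsymbol p\ge\boldsymbol c$, use the first option where $p_j=c_j$ and the second, with $a=p_j$, elsewhere. The complete sequence has $\Phi=1$, so some $\boldsymbol a\in\mathcal A$ has $\boldsymbol a\vee\boldsymbol c=\boldsymbol p$. In the same way, the first and third options show that every $\boldsymbol q\le\boldsymbol c$ equals $\boldsymbol b\wedge\boldsymbol c$ for some $\boldsymbol b\in\mathcal B$.

Suppose that $b_i>c_i$ for some $\boldsymbol b\in\mathcal B$. By the preceding paragraph, there are $\boldsymbol a,\boldsymbol a'\in\mathcal A$ with $a_j=a_j'=k_j$ for $j\ne i$, with $a_i\le c_i$, and with $a_i'=c_i+1$. Then $\boldsymbol a\vee\boldsymbol b=\boldsymbol a'\vee\boldsymbol b$, contrary to (3). Therefore $\mathcal B=\{\boldsymbol b\le\boldsymbol c\}$.

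Finally, suppose that $a_i<c_i$ for some $\boldsymbol a\in\mathcal A$. Lowering the $i$th coordinate of $\boldsymbol c$ by one gives another member of $\mathcal B$ having the same minimum with $\boldsymbol a$ as $\boldsymbol c$ does. This again contradicts (3), so $\mathcal A=\{\boldsymbol a\ge\boldsymbol c\}$. ∎

Taking $\mu=1$ in Theorems 3 and 4 gives the sandglass conjecture for odd sizes.

**Corollary 1.** If $k_1,\dots,k_n$ are odd, every recovering pair in $L$ satisfies

$$|\mathcal A||\mathcal B|\le\prod_{i=1}^n\Big(\frac{k_i+1}{2}\Big)^2.$$

Equality holds only for the sandglass centered at the midpoint of $L$.

### C. Unbalanced products for arbitrary chains

**Theorem 5.** For $\mu\ge4$ and arbitrary $k_1,\dots,k_n$, every cancellative pair satisfies

$$|\mathcal A|^\mu|\mathcal B|\le\prod_{i=1}^n\ \max_{c\in[k_i]}(k_i+1-c)^\mu c,$$

and a sandglass attains this bound.

*Proof.* By Theorem 2, it suffices to show that admissible vectors have $|\boldsymbol r|^\mu|\boldsymbol s|\le\max_{c\in[k]}(k+1-c)^\mu c$. If $|\boldsymbol r|\le1$, the choice $c=k$ suffices.

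Otherwise write $|\boldsymbol r|=j+x$ with $j=k-c$, as in Lemma 2. By Lemma 3 ii), $|\boldsymbol s|\le c+y$, where $1+x=2^\theta$ and $1+y=2^{1-\theta}$ for some $\theta\in[0,1]$.

Concavity of $z\mapsto(1+z)^\theta$ gives $(1+1/j)^\theta\ge1+x/j$. Similarly, $(1+1/c)^{1-\theta}\ge1+y/c$. Thus

$$|\boldsymbol r|^\mu|\boldsymbol s|\le\big[(j+1)^\mu c\big]^\theta\big[j^\mu(c+1)\big]^{1-\theta}.$$

The two brackets are the values at the centers $c$ and $c+1$. ∎

## VI. Chains of Even Size

For $k=2m$, inequality (4) gives $|\mathcal A||\mathcal B|\le(m+\frac12)^{2n}$ in $[k]^n$. This exceeds the conjectured bound by the factor $\big(1+\frac1{k(k+2)}\big)^n$. Inequality (4) also shows that any counterexample to (2) in $[k]^n$ has both code sizes strictly between $m^n$ and $(m+1)^n$.

For cancellative pairs, this exponential rate cannot be improved. The construction below adapts Tolhuizen's coset construction [9].

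**Theorem 6.** Let $M(k,n)$ be the maximum of $|\mathcal A||\mathcal B|$ over cancellative pairs in $[k]^n$. For every $k\ge2$,

$$\lim_{n\to\infty}M(k,n)^{1/n}=\Big(\frac{k+1}2\Big)^2.$$

*Proof.* Theorem 3 gives the upper bound, and a sandglass attains it for odd $k$.

Let $k=2m$ and $0\le d\le n$. In a uniformly random $(d+1)\times n$ matrix over $\mathbb F_2$, any $d$ given columns are dependent with probability less than $1/2$. Fix a matrix for which at least half of the $d$-sets of columns are independent. Among these sets, choose a family $\mathcal F$ with a common column sum and $|\mathcal F|\ge\binom nd2^{-d-2}$. Define

$$\mathcal A=\big\{\boldsymbol a\in\{m,\dots,2m\}^n:\{i:a_i=m\}\in\mathcal F\big\},$$

$$\mathcal B=\big\{\boldsymbol b\in\{1,\dots,m+1\}^n:\{i:b_i=m+1\}\in\mathcal F\big\}.$$

Suppose that $\boldsymbol a\vee\boldsymbol b=\boldsymbol a'\vee\boldsymbol b$. Wherever $a_i\ne a_i'$, we must have $\{a_i,a_i'\}=\{m,m+1\}$ and $b_i=m+1$. These coordinates form the symmetric difference of two members of $\mathcal F$, so their columns sum to zero. They also lie in a member of $\mathcal F$, whose columns are independent. Hence $\boldsymbol a=\boldsymbol a'$. The second condition in (3) follows symmetrically.

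Both codes have at least $\frac14\binom nd2^{-d}m^{n-d}$ words. By the binomial theorem, some $d$ makes this at least $(m+\frac12)^n/(4(n+1))$. ∎

## VII. Conclusions

The conditional entropy bound for the Z channel, applied under two extremal couplings, reduces the size of a cancellative pair to an optimization on one chain. This proves the sandglass conjecture, with uniqueness, for all products of chains of odd size. For arbitrary chains it proves inequality (4) and an unbalanced form of the conjecture.

For even sizes, including Simonyi's Boolean case, the conjecture remains open. By Theorem 6, closing the gap requires an argument that uses the full recovering condition (1).

## Appendix A: Proof of Lemma 3 i)

*Step 1: $\alpha+\beta\le1$.* If $\mu\ge2$, then $\beta\le\nu/2$, while convexity gives $\alpha\le1-\nu/2$.

On $1\le\mu\le2$, the sum equals 1 at $\mu=1$ and has derivative $(\mu^{-2}\alpha-\beta)\ln2$. With $z=\ln\mu$, this derivative is nonpositive exactly when $(\ln2)\sinh z\le z$. That holds on $[0,\ln2]$ by convexity, since $\sinh(\ln2)=3/4$.

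*Step 2: the range $\alpha\le x\le1$.* We verify (23). It is trivial at $x=1$. For $x<1$ it reads

$$(x+\alpha)^\mu\ge\frac{1-x^\mu}{1-x}.$$

At $x=\alpha$ this is $1/(2\beta)\ge1/(2(1-\alpha))$, which holds by Step 1.

Now divide both sides by $x^{(\mu-1)/2}$. The left side becomes increasing for $x\ge\alpha$, because its logarithmic derivative is $\frac{\mu}{x+\alpha}-\frac{\mu-1}{2x}>0$. With $x=e^{-2z}$, the right side becomes $\sinh(\mu z)/\sinh z$. This is nondecreasing in $z$ because $z\coth z$ is increasing, so it is nonincreasing in $x$. The inequality therefore holds throughout the range.

*Step 3: the range $0<x\le\alpha$.* The left sides of (22) and (24) are the log-concave functions

$$D(x)=(1+x)^\mu(1-x),\qquad G(x)=\ell(x)^\mu(1-x+\beta).$$

We have $D(0)=1$. Since $\ell(\alpha)=2\alpha$, Step 1 gives $G(\alpha)\ge(2\alpha)^\mu\cdot2\beta=1$. By log-concavity, it suffices to find one $x_1\in[0,\alpha]$ with $D(x_1)\ge1$ and $G(x_1)\ge1$. The arithmetic-geometric mean inequality gives

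$$G(x)^3\ge\frac{27}4(1-x)^2\Big(\frac{\ell(x)^3}2\Big)^\mu.\tag{27}$$

If $\mu\ge2$, take $x_1=3/5$. Then $D(x_1)\ge128/125$. Both coefficients of $\ell$ decrease with $\nu$, so $\ell(x_1)\ge\frac{18}{35}+\frac8{7\sqrt2}>1.3$. Since $1.3^3>2$, (27) gives $G(x_1)^3\ge27/25$.

If $1\le\mu\le2$, take $x_1=t=1-\nu\in[0,1/2]$. Bernoulli's inequality gives $D(t)\ge(1+\mu t)\nu=1$. By (27),

$$G(t)^{3\nu}\ge\Big(\frac32\ell(t)\Big)^3\Big(\frac{27}4\Big)^{-t}\nu^{2\nu}.$$

Since $\ln(27/4)<2$ and $\nu\ln\nu\ge-t+t^2/2$, it remains to show that

$$\ln\Big(\frac32\ell(t)\Big)\ge\frac{4t-t^2}3.\tag{28}$$

The bound $2^t\ge1+\frac23t+\frac16t^2$ gives

$$\frac32\ell(t)=\frac{3t(1+t)+3\cdot2^t}{3+t}\ge\frac{Q(t)}{3+t},\qquad Q(t)=3+5t+\frac72t^2.$$

On $[0,1/2]$,

$$3Q'(t)-(5-2t)Q(t)=\frac t2(1-2t)(4-7t)\ge0.$$

Thus $\ln\frac{Q(t)}{3+t}$ vanishes at 0 and has derivative at least $\frac{5-2t}3-\frac13$. Integration proves (28). ∎

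## Appendix B: Proof of Lemma 3 ii)

For $x\le5/6$, the left side of (22) is at least $(1+x)^3(1-x)$. This function is log-concave, equals 1 at $x=0$, and equals $1331/1296$ at $x=5/6$. Hence (22) holds.

For $x\ge5/6$, use $1-x^\mu\le\mu(1-x)$ and $\alpha\ge2^{-1/4}>5/6$. Condition (23) then follows from

$$\frac{(x+5/6)^\mu}{\mu(1+x)}\ge1.$$

The left side increases in both variables for $x\ge5/6$ and $\mu\ge4$. At $(x,\mu)=(5/6,4)$ it equals $625/594$. ∎

## References

[1] R. Ahlswede and G. Simonyi, "On the optimal structure of recovering set pairs in lattices: the sandglass conjecture," *Discrete Math.*, vol. 128, 1994.

[2] R. Csákány, "Some results on the sandglass conjecture," 2000.

[3] R. Holzman and J. Körner, "Cancellative pairs of families of sets," *European J. Combin.*, vol. 16, 1995.

[4] D. Soltész, "New bounds on Simonyi's conjecture," *European J. Combin.*, 2018.

[5] B. Janzer, "A new upper bound for cancellative pairs," arXiv:1708.02833.

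[6] C. Nair and M. Yazdanpanah, "On the AND-OR interference channel and the sandglass conjecture," 2020.

[7] A. Mond, V. Souza, and L. Versteegen, "The sandglass conjecture beyond cancellative pairs," arXiv:2508.21819.

[8] Y. Fang and H. Huang, "On cancellative pairs of families of subsets," arXiv:2609.01483.

[9] L. Tolhuizen, "New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[10] F. Chang, "A hypercontractive proof of the sharp bound for cancellative pairs," arXiv:2609.09105.

[11] S. Costa, "An improved upper bound for recovering pairs," arXiv:2610.03851.

[12] H. Witsenhausen and A. Wyner, "A conditional entropy bound for a pair of discrete random variables," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[13] B. Xie, T. Courtade, and R. D. Wesel, "Optimal encoding schemes for several classes of discrete degraded broadcast channels," arXiv:0811.4162.

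[14] T. Tao, "The sunflower lemma via Shannon entropy," blog post, 2020.
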